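\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem,tikz-cd}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Fam}{\mathsf{Fam}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Tt}{\overline T}
\newcommand{\comma}{\downarrow}
\newcommand{\VCat}{\V\text{-}\Cat}
\newcommand{\TVCat}{(\Tt,\V)\text{-}\Cat}

\title{Descent for generalized multicategories via split forks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Prezado's thesis, which includes joint work with Lucatelli Nunes, gives
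sufficient conditions for a functor of enriched or internal generalized
multicategories to be an effective descent morphism. We give a short proof of
these criteria whose only input from descent theory is Beck's monadicity
theorem. One lifting result shows that effective descent survives the addition
of an operation or an equation, and each criterion is then read off from the
definition of the structure concerned. In particular, the enriched case needs
no embedding into internal multicategories. When stated for enriched chains, it
also needs neither of the two extra hypotheses previously placed on the monad.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Descent theory}, which goes back to Grothendieck \cite{Gro60}, asks when
the objects over $y$ can be recovered from their pullbacks along a morphism
$p\colon x\to y$. In a category $\C$ with pullbacks, the B\'enabou--Roubaud
theorem \cite{BR70} identifies descent data for $p$ with algebras for the monad
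induced by the right adjoint $p^*\colon\C\comma y\to\C\comma x$. Let
$\mathcal K^p$ be the Eilenberg--Moore comparison functor. Then $p$ is called
\begin{itemize}[label=--,noitemsep]
\item an \emph{almost descent morphism} if $\mathcal K^p$ is faithful,
\item a \emph{descent morphism} if $\mathcal K^p$ is fully faithful,
\item an \emph{effective descent morphism} if $\mathcal K^p$ is an equivalence.
\end{itemize}

\subsection*{Descent in categorical structures}

A functor $p$ between categorical structures has components $p_n$ on the
objects of \emph{$n$-chains}, that is, of composable $n$-tuples of morphisms.
The following conditions originate in Le Creurer's work on internal categories
\cite{Cre99}:
\begin{enumerate}[label=(\Roman*),noitemsep]
\item $p_1$ is an effective descent morphism,
\item $p_2$ is a descent morphism,
\item $p_3$ is an almost descent morphism.
\end{enumerate}
The thesis \cite{PreTh} shows that they make $p$ effective for descent in three
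settings:
\begin{enumerate}[label=(\Alph*),noitemsep]
\item $T$-categories internal to a category $\V$ with finite limits, where the
monad $T$ preserves pullbacks (\cite[Section 4.4]{PreTh},
\cite[Theorem 5.3]{PL23});
\item $(\Tt,\V)$-categories enriched in a lextensive category $\V$, for a
suitable cartesian monad $T$ (\cite[Section 5.3]{PreTh},
\cite[Theorem 10.5]{PL23b});
\item categories enriched in a category $\V$ with finite limits
(\cite[Section 3.2]{PreTh}, \cite[Theorem 3.3]{Pre23}).
\end{enumerate}
The thesis names (B) as its main result, and derives it from (A).

The proof of (A) there treats faithfulness, fullness and essential surjectivity
of $\mathcal K^p$ in turn. It builds a $T$-category out of a descent datum and
verifies the axioms one by one. The passage to (B) uses a change-of-base theory
for lax algebras, an embedding of enriched into internal multicategories, a
description of its image as a pseudopullback, a preservation result for descent
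morphisms, and Lucatelli Nunes's theorem on descent in bilimits \cite{Luc18}.

We replace all of these steps by Theorem~\ref{thm:lift}. Beck's theorem
expresses descent in terms of forks that split after pullback. Such forks are
preserved by \emph{every} pullback-preserving functor, and hence by the functors
of $n$-chains. An operation or an equation therefore passes to the quotient by a
one-line argument that does not depend on what it says. We never handle a
descent datum or verify a multicategory axiom, and (B) is proved independently
of (A).

The ingredients have precedents. The principle that operations need descent
and equations need almost descent is Le Creurer's
\cite[Proposition 3.2.4]{Cre99}. The closest relative of Theorem~\ref{thm:lift}
is the criterion for pseudoequalizers in \cite[Theorem 9.2]{Luc18}, which comes
from commutativity of bilimits. Descent for algebras of an endofunctor, a
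special case of our operations, was studied by Mesablishvili \cite{Mes05}, and
lifting structure to a coequalizer is the usual step in proofs of monadicity.
Fujii and Lack \cite[Section 2]{FL25} build $T$-categories from inserters and
equifiers in order to prove local presentability. Our contribution is to combine
such a presentation with Beck's theorem, so that one argument covers (A), (B)
and (C).

\subsection*{Outline}

Section~\ref{sect:primer} recalls Beck's theorem, and Section~\ref{sect:lift}
proves the lifting result. We obtain (A), (B) and (C) in
Sections~\ref{sect:int}, \ref{sect:enr} and \ref{sect:vcat}, respectively.
Section~\ref{sect:scope} discusses the hypotheses of (B), and a lemma on which
its earlier proof depends.

\section{A primer on split forks}\label{sect:primer}

A \emph{fork} $(f,g,h)$ consists of morphisms $f,g\colon u\to v$ and
$h\colon v\to w$ with $hf=hg$. It is \emph{split} if there are $s,t$ with
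$hs=\id$, $ft=\id$ and $gt=sh$. Split forks are coequalizers, and every functor
preserves them.

Let $p\colon x\to y$ be a morphism in a category $\C$ with pullbacks. We call a
fork in $\C\comma y$ \emph{$p$-split} if its image under $p^*$ is split. We call
a parallel pair in $\C\comma y$ \emph{$p$-split} if its image under $p^*$
extends to a split fork. If $A\colon\C\to\D$ preserves pullbacks, then
$Ap^*\cong(Ap)^*A$, so
\begin{equation}\label{eq:split}
\text{$A$ sends $p$-split pairs and forks to $Ap$-split pairs and forks.}
\end{equation}

\begin{proposition}[Beck]\label{prop:beck}
Let $p\colon x\to y$ be a morphism in $\C$.
\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
\item If $p$ is an almost descent morphism, then every $h$ in $\C\comma y$ for
which $p^*h$ is a split epimorphism is an epimorphism.
\item If $p$ is a descent morphism, then every $p$-split fork is a coequalizer.
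\item $p$ is an effective descent morphism if and only if every $p$-split fork
is a coequalizer and every $p$-split pair extends to a $p$-split fork.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement (c) is Beck's monadicity theorem for $p^*$; see
\cite[Theorem 5.5.1]{Rie16}. In (a), the functor $p^*$ is faithful, so it
reflects epimorphisms. For (b), the forgetful functor of a category of algebras
creates split coequalizers. Hence $\mathcal K^p$ sends a $p$-split fork to a
coequalizer, which it reflects because it is fully faithful.
\end{proof}

When $\C$ has finite limits, $\C\comma y\to\C$ has a right adjoint and creates
colimits, so epimorphisms and coequalizers in $\C\comma y$ are the same as in
$\C$. In that case, taking $h=p$ in (a) shows that almost descent morphisms are
epimorphisms. We also note that a morphism in a product of categories is an
(effective, almost) descent morphism if its components are, since the comparison
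functor is computed componentwise.

The next facts are well known (see \cite{JST04}); we include their proofs.

\begin{lemma}\label{lem:retract}
In a category $\V$ with finite limits, split epimorphisms are effective for
descent, and so are retracts, in the arrow category, of effective descent
morphisms.
\end{lemma}

\begin{proof}
We use Proposition~\ref{prop:beck}(c). If $ps=\id$, then $s^*p^*\cong\id$. So
$p$-split forks are split, and $p$-split pairs extend to split forks.

Now let $p\colon x\to y$ be a retract of an effective descent morphism
$q\colon x'\to y'$, with components $i\colon y\to y'$ and $r\colon y'\to y$ on
the codomains. The two commutative squares relating $p$ and $q$ show that $r^*$
sends $p$-split pairs and forks to $q$-split ones, and that $i^*$ sends
$q$-split forks to $p$-split ones. Moreover, $i^*r^*\cong\id$. To extend a
$p$-split pair, we therefore apply $r^*$, extend, and apply $i^*$. If $\Phi$ is
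a $p$-split fork, then $r^*\Phi$ is a coequalizer in $\V$, and the projections
$\Phi\cong i^*r^*\Phi\to r^*\Phi\to\Phi$ exhibit $\Phi$ as a retract of it.
Hence $\Phi$ is a coequalizer.
\end{proof}

\section{Operations and equations}\label{sect:lift}

Let $\C$ have pullbacks, let $\V$ have finite limits, and let
$A,B\colon\C\to\V$ preserve pullbacks. We form a new category $\C'$ in one of
two ways.
\begin{itemize}[label=--]
\item \emph{Adjoining an operation of arity $A$} (an inserter). An object of
$\C'$ is an object $v$ of $\C$ with a morphism $\sigma_v\colon Av\to Bv$. A
morphism of $\C'$ is a morphism $k\colon v\to w$ of $\C$ such that
$Bk\circ\sigma_v=\sigma_w\circ Ak$.
\item \emph{Imposing an equation of arity $A$} (an equifier). Given natural
transformations $\alpha,\beta\colon A\to B$, the category $\C'$ is the full
subcategory of objects $v$ with $\alpha_v=\beta_v$.
\end{itemize}
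In both cases the forgetful functor $U\colon\C'\to\C$ is faithful and
conservative. It creates pullbacks because $B$ preserves them. Thus the
constructions can be iterated, and pullback-preserving functors on $\C$ restrict
to pullback-preserving functors on $\C'$. We write $A$ and $B$ for $AU$ and $BU$
as well.

\begin{theorem}\label{thm:lift}
Let $p\colon x\to y$ be a morphism in $\C'$ such that $Up$ is an effective
descent morphism. Suppose that $Ap$ is
\begin{itemize}[label=--,noitemsep]
\item a descent morphism, in the case of an operation,
\item an almost descent morphism, in the case of an equation.
\end{itemize}
Then $p$ is an effective descent morphism.
\end{theorem}

\begin{proof}
Let $(f,g,h)$ be any $Up$-split fork. Its image under $A$ is $Ap$-split by
\eqref{eq:split}. By Proposition~\ref{prop:beck}, $Ah$ is therefore an
epimorphism, and in the case of an operation it is a coequalizer of $Af$ and
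$Ag$. We also have a cancellation property:
\begin{quote}
$(*)$ Let $h\colon v\to w$ be a morphism of $\C'$ with $Ah$ epic, and let
$k\colon Uw\to Uz$. If $kh$ is a morphism of $\C'$, then so is $k$.
\end{quote}
For an equation this is trivial. For an operation, cancel $Ah$ in
$Bk\circ\sigma_w\circ Ah=B(kh)\circ\sigma_v=\sigma_z\circ Ak\circ Ah$.

We check the two conditions of Proposition~\ref{prop:beck}(c). The image under
$U$ of a $p$-split fork is $Up$-split, so it is a coequalizer in $\C\comma Uy$.
By $(*)$, the fork is a coequalizer in $\C'\comma y$.

Next, let $f,g\colon u\to v$ be a $p$-split pair. Its image under $U$ extends to
an $Up$-split fork, with third morphism $h\colon Uv\to w$. In the case of an
operation, we have
\[
Bh\circ\sigma_v\circ Af=B(hf)\circ\sigma_u=B(hg)\circ\sigma_u
=Bh\circ\sigma_v\circ Ag,
\]
so there is $\sigma_w$ with $\sigma_w\circ Ah=Bh\circ\sigma_v$. In the case of
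an equation, we have
\[
\alpha_w\circ Ah=Bh\circ\alpha_v=Bh\circ\beta_v=\beta_w\circ Ah,
\]
so $\alpha_w=\beta_w$. Either way $h$ lifts to $\C'$, and by $(*)$ so does
$w\to Uy$. This gives a fork $(f,g,h)$ in $\C'\comma y$.

To see that it is $p$-split, choose a split fork $(p^*f,p^*g,q)$ and write
$p^*h=tq$. The functor $U$ sends both $q$ and $p^*h$ to split coequalizers of
the same pair. Hence $Ut$ is invertible, and so is $t$.
\end{proof}

\section{Functors of internal multicategories}\label{sect:int}

Let $\V$ have finite limits, and let $(T,m,e)$ be a monad on $\V$ such that $T$
preserves pullbacks. A \emph{$T$-graph} $x$ is a span
$Tx_0\xleftarrow{d_1}x_1\xrightarrow{d_0}x_0$. Its objects of $2$-chains and
$3$-chains are the pullbacks
\begin{equation}\label{eq:chains}
\begin{tikzcd}
x_2\ar[r,"\pi_1"]\ar[d,"\pi_0"'] & Tx_1\ar[d,"Td_0"]\\
x_1\ar[r,"d_1"'] & Tx_0
\end{tikzcd}
\qquad\qquad
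\begin{tikzcd}
x_3\ar[r,"\rho_1"]\ar[d,"\rho_0"'] & Tx_2\ar[d,"T\pi_0"]\\
x_2\ar[r,"\pi_1"'] & Tx_1.
\end{tikzcd}
\end{equation}
Burroni's definition \cite{Bur71} of the category $\Cat(T,\V)$ of
\emph{$T$-categories} starts from pairs $(x_0,x_1)$ in $\V\times\V$, and adds the
following operations and equations, in this order:
\[
\begin{array}{lll}
 & & \text{arity}\\ \hline
\text{operations} & d_0\colon x_1\to x_0,\quad d_1\colon x_1\to Tx_0 & x_1\\
 & s\colon x_0\to x_1 & x_0\\
 & c\colon x_2\to x_1 & x_2\\ \hline
\text{equations} & d_0s=\id,\quad d_1s=e & x_0\\
 & d_0c=d_0\pi_0,\quad d_1c=m\circ Td_1\circ\pi_1 & x_2\\
 & c\langle sd_0,e\rangle=\id=c\langle\id,Ts\circ d_1\rangle & x_1\\
 & c\langle\pi_0\rho_0,Tc\circ\rho_1\rangle
   =c\langle c\rho_0,m\circ T\pi_1\circ\rho_1\rangle & x_3
\end{array}
\]
Each line makes sense once the preceding ones are in place, and both sides of
each equation are natural for morphisms that preserve the operations. The
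functors $x_0$, $x_1$ and $Tx_0$ preserve pullbacks. So do $x_2$ and $x_3$,
because $T$ does and limits commute with limits. Every line is thus an instance
of Section~\ref{sect:lift}.

\begin{theorem}[{\cite[Theorem 5.3]{PL23}}]\label{thm:int}
A functor $p$ of $T$-categories that satisfies \textup{(I)--(III)} in $\V$ is an
effective descent morphism in $\Cat(T,\V)$.
\end{theorem}

\begin{proof}
Since $d_0s=\id$, the morphism $p_0$ is a retract of $p_1$. By
Lemma~\ref{lem:retract}, $(p_0,p_1)$ is effective for descent in $\V\times\V$.
The operations have arities $x_0,x_1,x_2$, on which $p$ is a descent morphism.
The equations have arities $x_0,\dots,x_3$, on which $p$ is an almost descent
morphism. So Theorem~\ref{thm:lift} applies at each step.
\end{proof}

\section{Functors of enriched multicategories}\label{sect:enr}

We work in the setting of \cite[Chapter 5]{PreTh}. The category $\V$ is
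\emph{lextensive}: it has finite limits and small coproducts, and the sum
functors $\prod_i(\V\comma Z_i)\to\V\comma\sum_iZ_i$ are equivalences. The
copower functor $-\cdot1\colon\Set\to\V$ then preserves pullbacks, and it is
assumed to be fully faithful. For a cartesian monad $T$ on $\V$, we put
$\Tt X=\V(1,T(X\cdot1))$, and we denote the counit by
\[
\varepsilon_X\colon\Tt X\cdot1\to T(X\cdot1).
\]
The functor $\Tt$ preserves pullbacks, since each of its three factors does.

\subsection{Enriched $(\Tt,\V)$-categories}

A \emph{matrix} $a\colon X\nrightarrow Y$ is a family of objects $a(x,y)$ of
$\V$. By extensivity, we may identify it with the span
\[
X\cdot1\xleftarrow{\ l\ }M_a\xrightarrow{\ r\ }Y\cdot1,
\qquad M_a=\sum_{x,y}a(x,y).
\]
Matrix composition becomes $M_{b\cdot a}=M_b\times_{Y\cdot1}M_a$, and the unit
matrix $1_X$ has $M_{1_X}=X\cdot1$. A \emph{cell} $a\Rightarrow a'$ over
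functions $(f,g)$ is a family of morphisms $a(x,y)\to a'(fx,gy)$. Equivalently,
it is a morphism $M_a\to M_{a'}$ that commutes with the legs.

The entries of $\Tt a\colon\Tt X\nrightarrow\Tt Y$ are the fibres of $TM_a$ over
the points of $T(X\cdot1)\times T(Y\cdot1)$. In other words, we have a pullback
\begin{equation}\label{eq:Ta}
\begin{tikzcd}[column sep=large]
M_{\Tt a}\ar[r,"{(l,r)}"]\ar[d]
 & \Tt X\cdot1\times\Tt Y\cdot1\ar[d,"\varepsilon_X\times\varepsilon_Y"]\\
TM_a\ar[r,"{(Tl,Tr)}"'] & T(X\cdot1)\times T(Y\cdot1).
\end{tikzcd}
\end{equation}
The monad $T$ induces a monad $(\Tt,\overline m,\overline e)$ on $\Set$, and its
lax extension to matrices comes with natural cells
\[
\mathsf e\colon1_{\Tt X}\Rightarrow\Tt1_X,\quad
\mathsf m\colon\Tt b\cdot\Tt a\Rightarrow\Tt(b\cdot a),\quad
\overline e_a\colon a\Rightarrow\Tt a,\quad
\overline m_a\colon\Tt\,\Tt a\Rightarrow\Tt a.
\]
These cells enter the definition below. Their naturality is all that our proof
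uses.

An \emph{enriched $(\Tt,\V)$-category} (\cite{CT03},
\cite[Section 5.1]{PreTh}) consists of a set $X$, a matrix
$a\colon\Tt X\nrightarrow X$, a cell $\upsilon\colon1_X\Rightarrow a$ over
$(\overline e_X,\id)$, and a cell $\mu\colon a\cdot\Tt a\Rightarrow a$ over
$(\overline m_X,\id)$. Omitting unitors and associators, the axioms are
\begin{gather}
\mu\circ\big(a\cdot(\Tt\upsilon\circ\mathsf e)\big)=\id_a
=\mu\circ(\upsilon\cdot\overline e_a),\label{eq:unit}\\
\mu\circ\big(a\cdot(\Tt\mu\circ\mathsf m)\big)
=\mu\circ(\mu\cdot\overline m_a).\label{eq:assoc}
\end{gather}
A \emph{functor} $(f,\phi)$ is a function $f$ together with a cell $\phi$ over
$(\Tt f,f)$ that commutes with $\upsilon$ and $\mu$. This defines the category
$\TVCat$. The objects of \emph{enriched chains} are
\[
C_0=X\cdot1,\qquad C_1=M_a,\qquad C_2=M_{a\cdot\Tt a},\qquad
C_3=M_{a\cdot\Tt a\cdot\Tt^2a}.
\]
For example, $C_2=\sum a(\xi_1,\xi_0)\times\Tt a(\xi_2,\xi_1)$, where the sum is
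over $\xi_i\in\Tt^iX$.

\subsection{Effective descent morphisms}

\begin{theorem}\label{thm:enr}
Let $p=(f,\phi)$ be a functor of enriched $(\Tt,\V)$-categories. Suppose that,
in $\V$,
\begin{itemize}[label=--,noitemsep]
\item $C_1p$ is an effective descent morphism,
\item $C_2p$ is a descent morphism, and
\item $C_3p$ is an almost descent morphism.
\end{itemize}
Then $p$ is an effective descent morphism in $\TVCat$.
\end{theorem}

\begin{proof}
By its definition, $\TVCat$ is obtained from the category $\Set\times\V$ of
pairs $(X,M)$ by adding
\[
\begin{array}{lll}
 & & \text{arity}\\ \hline
\text{operations} & l\colon M\to\Tt X\cdot1,\quad r\colon M\to X\cdot1 & C_1\\
 & \upsilon\colon C_0\to M & C_0\\
 & \mu\colon C_2\to M & C_2\\ \hline
\text{equations} & l\upsilon=\overline e_X\cdot1,\quad r\upsilon=\id & C_0\\
 & l\mu=(\overline m_X\cdot1)\,l,\quad r\mu=r & C_2\\
 & \eqref{eq:unit} & C_1\\
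 & \eqref{eq:assoc} & C_3
\end{array}
\]
The first line makes $M$ a matrix $a$. The first two lines of equations make
$\upsilon$ and $\mu$ cells; on their right-hand sides, $l$ and $r$ are the legs
of $a\cdot\Tt a$. The last two lines are read as equations between morphisms
into $M$. Both sides of each equation are natural, being built from the
operations, their images under $\Tt$, and natural cells.

The functors $X\cdot1$, $\Tt X\cdot1$ and $M$ preserve pullbacks. By
\eqref{eq:Ta}, $M_{\Tt a}$ is a finite limit of pullback-preserving functors of
$(X,a)$, so it preserves pullbacks. Repeating the argument, so does
$M_{\Tt^2a}$, and hence so do $C_2$ and $C_3$. Every line is thus an instance of
Section~\ref{sect:lift}.

Since $r\upsilon=\id$, the morphism $C_0p=f\cdot1$ is a retract of $C_1p$. It is
effective for descent by Lemma~\ref{lem:retract}, and in particular epic. The
faithful functor $-\cdot1$ reflects epimorphisms, so $f$ is surjective, hence
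split. Therefore $(f,C_1p)$ is effective for descent in $\Set\times\V$. The
morphism $C_np$ is a descent morphism for $n\le2$ and an almost descent morphism
for $n\le3$, so Theorem~\ref{thm:lift} applies at each step.
\end{proof}

The thesis states its conditions for the internal functor $(f,\phi)\cdot1$, under
two further hypotheses:
\begin{enumerate}[label=(H\arabic*),noitemsep]
\item the naturality squares of $\varepsilon$ are pullbacks;
\item $\varepsilon_1\colon\Tt1\cdot1\to T1$ is a monomorphism.
\end{enumerate}
The components of $(f,\phi)\cdot1$ on chains depend only on the underlying
$T$-graphs. The $T$-graph $x$ associated with $(X,a)$ is
\[
T(X\cdot1)\xleftarrow{\ \varepsilon_X\circ l\ }M_a\xrightarrow{\ r\ }X\cdot1.
\]
It remains to see that the two kinds of chain agree.

\begin{lemma}\label{lem:chains}
Under \textup{(H1)} and \textup{(H2)}, there are isomorphisms $C_n\cong x_n$ for
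$n=1,2,3$, natural in $(X,a)$.
\end{lemma}

\begin{proof}
Let $b\colon Y\nrightarrow Z$ be any matrix. By (H1) and (H2), $\varepsilon_Y$
and $\varepsilon_Z$ are pullbacks of the monomorphism $\varepsilon_1$. Their
inverse images along $Tl$ and $Tr$ are therefore the same subobject of $TM_b$,
namely the inverse image of $\varepsilon_1$ along $T!\colon TM_b\to T1$. By
\eqref{eq:Ta}, $M_{\Tt b}$ is the intersection of these two equal subobjects.
Hence
\begin{equation}\label{eq:onesided}
M_{\Tt b}\cong TM_b\times_{T(Z\cdot1)}\Tt Z\cdot1.
\end{equation}

We have $C_1=x_1=M_a$. Taking $b=a$ in \eqref{eq:onesided} and pasting pullbacks
gives
\[
C_2=M_a\times_{\Tt X\cdot1}M_{\Tt a}\cong M_a\times_{T(X\cdot1)}TM_a=x_2.
\]
Taking $b=\Tt a$ gives
\[
C_3=C_2\times_{\Tt^2X\cdot1}M_{\Tt^2a}
\cong C_2\times_{T(\Tt X\cdot1)}TM_{\Tt a},
\]
where, by \eqref{eq:Ta}, the morphism $C_2\to T(\Tt X\cdot1)$ is
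$Tl\circ\pi_1$. As $T$ preserves pullbacks,
$TC_2\cong TM_a\times_{T(\Tt X\cdot1)}TM_{\Tt a}$. Pasting once more, we get
$C_3\cong C_2\times_{TM_a}TC_2\cong x_3$. All these isomorphisms are canonical,
hence natural.
\end{proof}

Theorem~\ref{thm:enr} and Lemma~\ref{lem:chains} together give the main result
of the thesis.

\begin{corollary}[{\cite[Theorem 10.5]{PL23b}}]\label{cor:main}
Assume \textup{(H1)} and \textup{(H2)}, and let $(f,\phi)$ be a functor of
enriched $(\Tt,\V)$-categories. If the components $((f,\phi)\cdot1)_n$ satisfy
\textup{(I)--(III)} in $\V$, then $(f,\phi)$ is an effective descent morphism in
$\TVCat$. \qed
\end{corollary}

\section{Functors of enriched categories}\label{sect:vcat}

Now let $\V$ be any category with finite limits, with its cartesian monoidal
structure. The category $\Fam(\V)$ of set-indexed families has finite limits,
formed by taking limits of the index sets and of the members. The index functor
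$P\colon\Fam(\V)\to\Set$ preserves them, and it has the right adjoint
$K\mapsto K\cdot1=(1)_{k\in K}$. For a $\V$-category $\C$, we write
\[
\C(x_0,\dots,x_n)=\C(x_{n-1},x_n)\times\dots\times\C(x_0,x_1).
\]

A $\V$-category $\C$ determines a category $z$ internal to $\Fam(\V)$, with
$z_0=(1)_{x\in\operatorname{ob}\C}$ and
$z_n=(\C(x_0,\dots,x_n))_{x_0,\dots,x_n}$. Conversely, suppose that an internal
category $z$ has $z_0=(1)_{x\in X}$, and that $z_1$ is indexed by $X\times X$
through its domain and codomain. Then its identity and composition morphisms are
determined on indices, and their components are exactly a $\V$-category
structure. The same holds for functors. So $\VCat$ is equivalent to the full
subcategory of $\Cat(\Fam(\V))$ on which the natural morphisms
\begin{equation}\label{eq:invert}
z_0\to(Pz_0)\cdot1\qquad\text{and}\qquad Pz_1\to Pz_0\times Pz_0
\end{equation}
are invertible.

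\begin{theorem}[{\cite[Theorem 3.3]{Pre23}}]
Let $F\colon\C\to\D$ be a $\V$-functor. Suppose that, for all objects $y_i$ of
$\D$, the morphism
\[
(\C(x_0,\dots,x_n))_{Fx_i=y_i}\to\D(y_0,\dots,y_n)
\]
in $\Fam(\V)$ is an effective descent morphism for $n=1$, a descent morphism for
$n=2$, and an almost descent morphism for $n=3$. Then $F$ is an effective
descent morphism in $\VCat$.
\end{theorem}

\begin{proof}
We have $\Fam(\V)\comma(Y_k)_k\simeq\prod_k(\Fam(\V)\comma Y_k)$, compatibly
with pullbacks. So the internal functor $F$ satisfies (I)--(III). By
Theorem~\ref{thm:int} with $T=\id$, it is effective for descent in
$\Cat(\Fam(\V))$. Its component $F_0$ is effective for descent by
Lemma~\ref{lem:retract}, hence epic. Since $P$ is a left adjoint, $PF_0$ is
surjective.

To require that a natural morphism $A\to B$ be invertible is to adjoin an
operation $B\to A$ and impose two equations, of arities $A$ and $B$. By
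Theorem~\ref{thm:lift}, $F$ remains effective for descent provided that
$AF\cong BF$ is a descent morphism. In the two cases of \eqref{eq:invert}, this
morphism is $F_0$ and the surjection $PF_0\times PF_0$, respectively. Both are
descent morphisms.
\end{proof}

\section{Scope of the results}\label{sect:scope}

Theorem~\ref{thm:enr} assumes neither (H1) nor (H2). These hypotheses serve only
to translate between enriched and internal chains. The theorem applies, for
instance, to the free category monad on graphs, for which (H2) fails, and to the
monad of any operad in $\V$, discrete or not.

\begin{remark}
Avoiding the embedding also avoids a gap. The proof of
Corollary~\ref{cor:main} in the thesis depends on the first lemma of
\cite[Section 5.3]{PreTh}. That lemma asserts that, for an internal $T$-category
$x$ with a discrete object of objects, the canonical morphism to $x_1$ from the
sum of its fibres over the points of $Tx_0\times x_0$ is a split epimorphism.
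As stated there, this is false.

Take $\V=\mathsf{Top}$ and $T=\mathbb R\times-$, with the monad structure given
by addition. This monad is cartesian and satisfies (H1) and (H2). The terminal
$T$-category has $x_0=1$ and $x_1=\mathbb R$, with $d_1=\id$. The canonical
morphism is the continuous bijection from the discrete real line to the usual
one, which has no continuous section. The proof of Corollary~\ref{cor:main}
given here does not use that lemma, so the criterion itself stands.
\end{remark}

The last chapter of the thesis concerns a different problem, descent with
respect to split opfibrations, which we have not considered.

\begin{thebibliography}{PreTh}

\bibitem[BR70]{BR70}
J.~B\'enabou and J.~Roubaud. Monades et descente.
\emph{C. R. Acad. Sci. Paris S\'er. A}, 270:96--98, 1970.

\bibitem[Bur71]{Bur71}
A.~Burroni. $T$-cat\'egories (cat\'egories dans un triple).
\emph{Cahiers Topologie G\'eom. Diff\'erentielle}, 12:215--321, 1971.

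\bibitem[Cre99]{Cre99}
I.~Le Creurer. \emph{Descent of internal categories}.
PhD thesis, Universit\'e Catholique de Louvain, 1999.

\bibitem[CT03]{CT03}
M.~M. Clementino and W.~Tholen. Metric, topology and multicategory: a common
approach. \emph{J. Pure Appl. Algebra}, 179:13--47, 2003.

\bibitem[FL25]{FL25}
S.~Fujii and S.~Lack. Nerves of generalized multicategories. arXiv:2512.05232.

\bibitem[Gro60]{Gro60}
A.~Grothendieck. Technique de descente et th\'eor\`emes d'existence en
g\'eom\'etrie alg\'ebrique~I. \emph{S\'eminaire Bourbaki}, expos\'e 190, 1960.

\bibitem[JST04]{JST04}
G.~Janelidze, M.~Sobral and W.~Tholen. Beyond Barr exactness: effective descent
morphisms. In \emph{Categorical Foundations}, Cambridge University Press, 2004.

\bibitem[Luc18]{Luc18}
F.~Lucatelli Nunes. Pseudo-Kan extensions and descent theory.
\emph{Theory Appl. Categ.}, 33, 2018. arXiv:1606.04999.

\bibitem[Mes05]{Mes05}
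B.~Mesablishvili. Descent in categories of (co)algebras.
\emph{Homology Homotopy Appl.}, 7(1):1--8, 2005.

\bibitem[PL23]{PL23}
R.~Prezado and F.~Lucatelli Nunes. Descent for internal multicategory functors.
\emph{Appl. Categ. Structures}, 31, article 11, 2023. arXiv:2112.10072.

\bibitem[PL23b]{PL23b}
R.~Prezado and F.~Lucatelli Nunes. Generalized multicategories: change-of-base,
embedding, and descent. arXiv:2309.08084. Numbering as quoted in \cite{PreTh}.

\bibitem[Pre23]{Pre23}
R.~Prezado. On effective descent $\V$-functors and familial descent morphisms.
\emph{J. Pure Appl. Algebra}, 228(5):107597, 2024. arXiv:2305.04042.

\bibitem[PreTh]{PreTh}
R.~Prezado. \emph{Some aspects of descent theory and applications}.
PhD thesis, Universidade de Coimbra and Universidade do Porto. arXiv:2502.09337.

\bibitem[Rie16]{Rie16}
E.~Riehl. \emph{Category Theory in Context}. Dover, 2016.

\end{thebibliography}

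\end{document}
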